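\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1} \mid {#2}\big\}}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\To}{\rightrightarrows}
\newcommand{\ve}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bdry}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textsc{A Characterization of the Maximal Monotone Operators
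for which Rockafellar's Sum Theorem Holds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In a reflexive Banach space, the sum of two maximal monotone operators $A$
and $B$ is maximal monotone whenever the domain of $A$ meets the interior of
the domain of $B$. Yang has recently shown that reflexivity cannot be dropped
from this theorem of Rockafellar. This leaves the problem of deciding for
which operators the theorem remains true.

We solve this problem for each of the two summands, in every Banach space. An
operator $A$ satisfies the sum theorem with every $B$ if and only if it is of
type (FPV) and its domain has an intermediate value property for convex
functions. In a nonreflexive space, an operator $B$ satisfies the sum theorem
with every $A$ if and only if it is a continuous skew linear operator plus a
constant. Neither condition on $A$ is redundant. Every nonreflexive space
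carries an operator of type (FPV) whose sum with the normal cone operator of
a half-space is not maximal monotone, and there is a maximal monotone
operator with convex domain that is not of type (FPV).
\end{abstract}

\section{Introduction}

In what follows, $X$ is a real Banach space with dual $X^*$, pairing
$\scal{\cdot}{\cdot}$, open unit ball $U_X$ and closed unit ball $B_X$. An
operator $A\colon X\To X^*$ has \emph{graph}
$\gra A=\menge{(x,x^*)}{x^*\in Ax}$ and \emph{domain}
$\dom A=\menge{x}{Ax\neq\varnothing}$. A pair $(z,z^*)$ is
\emph{monotonically related} to a set $G\subseteq X\times X^*$ if
\begin{equation}
\big(\forall (a,a^*)\in G\big)\quad \scal{z-a}{z^*-a^*}\geq 0.
\end{equation}
The operator $A$ is \emph{monotone} if each point of $\gra A$ is
monotonically related to $\gra A$, and \emph{maximal monotone} if, in
addition, no other point is. A maximal monotone operator $A$ is \emph{of type
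(FPV)} if, for every open convex set $U$ that meets $\dom A$, each pair in
$U\times X^*$ that is monotonically related to $\gra A\cap(U\times X^*)$
belongs to $\gra A$. See \cite{Si2} for background. (We write $\inte C$,
$\overline C$ and $\bd C$ for the interior, closure and boundary of $C$. For
closed convex $C$, the \emph{normal cone operator} is given by
$N_C(x)=\menge{x^*}{\sup\scal{C-x}{x^*}\leq0}$ on $C$, and it is empty
elsewhere. A linear map $S\colon X\to X^*$ is \emph{skew} if
$\scal{x}{Sx}=0$ for all $x$. Finally, $\NN=\{1,2,\ldots\}$.)

Let $A$ and $B$ be maximal monotone and suppose that
\begin{equation}\label{e:cq}
\dom A\cap\inte\dom B\neq\varnothing.
\end{equation}
Rockafellar's \emph{sum theorem} \cite[Theorem~1]{Rock70} states that $A+B$
is maximal monotone if $X$ is reflexive. In general spaces, the conclusion
has been obtained for successively larger classes of operators. Bauschke,
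Wang and Yao \cite{BWY}, answering a question of Simons, treated a linear
relation $A$ and a normal cone operator $B$. Voisei \cite{Voi10} replaced the
linear relation by an operator of type (FPV) with convex domain. Yao
\cite{Yao10} treated $A$ of type (FPV) and $B$ with full domain. Borwein and
Yao allowed arbitrary $B$, first for a linear relation $A$ \cite{BYlin}, and
then for $A$ of type (FPV) with a domain that is star-shaped about a point of
$\inte\dom B$ \cite{BY}. Yao \cite{Yao14} showed that it suffices for
$A+N_{\overline{\dom B}}$ to be of type (FPV). Verona and Verona showed that
it suffices for $A+N_C$ to be maximal monotone for every closed convex $C$
whose interior meets $\dom A$ (see the account of their work in
\cite[Section~1]{Yang}, and also \cite{VV}). In 2026, Yang \cite{Yang}
disproved the unrestricted statement in all spaces that have $c_0$ or
$\ell_1$ as a subspace or a quotient. Bo\c{t} \cite{Bot} gave a simplified
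example.

So which operators do satisfy the sum theorem? For $A$, type (FPV) is
necessary \cite[Theorem~44.1]{Si2}, and it is the natural candidate for the
answer: the examples of Yang and Bo\c{t} on $c_0$ are not of this type, and
its sufficiency was asserted in the preprint \cite{claim}. We show that a
second, purely geometric condition is needed. Say that $D\subseteq X$ has the
\emph{intermediate value property} if
\begin{equation}
\begin{gathered}
\text{$g(U\cap D)$ is an interval, for every open convex $U\subseteq X$}\\
\text{and every continuous convex $g\colon X\to\RR$.}
\end{gathered}
\end{equation}
The empty set counts as an interval. Our results are the following.
\begin{itemize}
\item $A+B$ is maximal monotone for every $B$ satisfying \eqref{e:cq} if and
only if $A$ is of type (FPV) and $\dom A$ has the intermediate value property
(Theorem~\ref{t:first}).
\item The sum theorem for operators of type (FPV) is false in every
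nonreflexive Banach space (Theorem~\ref{t:fpv}).
\item A maximal monotone operator with convex domain need not be of type
(FPV) (Theorem~\ref{t:convex}). This answers a question of Borwein and Yao
(see the open problems in \cite{BY,BYsurvey}).
\item If $X$ is nonreflexive and $\inte\dom B\neq\varnothing$, then $A+B$ is
maximal monotone for every $A$ satisfying \eqref{e:cq} if and only if $B$ is
a continuous skew operator plus a constant (Theorem~\ref{t:second}).
\end{itemize}

Section~\ref{s:aux} contains the tools. The principal one is
Proposition~\ref{p:transfer}, which reproduces the local behaviour of Yang's
triangular operator inside an arbitrary nonreflexive space. The four theorems
are proved in Section~\ref{s:main}.

\section{Auxiliary Results}\label{s:aux}

\begin{fact}[Rockafellar]\label{f:rock}
\emph{(See \cite[Theorem~1]{Rock69}.)}
Let $B\colon X\To X^*$ be maximal monotone with $\inte\dom B\neq\varnothing$,
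and set $C=\overline{\dom B}$. Then $C$ is convex, $\inte C=\inte\dom B$, and
$B$ is locally bounded at every point of $\inte C$.
\end{fact}

\begin{fact}[Rockafellar]\label{f:sub}
\emph{(See \cite[Theorem~A]{RockSub}.)}
The subdifferential of a proper lower semicontinuous convex function on $X$
is maximal monotone. In particular, so is $N_C$ for every nonempty closed
convex set $C$.
\end{fact}

The \emph{Fitzpatrick function} \cite{Fitz} of a monotone operator $T$ is the
convex function
\begin{equation}
F_T(z,z^*)=\scal{z}{z^*}+\sup_{(a,a^*)\in\gra T}\scal{z-a}{a^*-z^*}.
\end{equation}

\begin{fact}[Voisei]\label{f:voisei}
\emph{(See \cite[Theorem~3.4 and Corollary~5.6]{Voi08} or
\cite[Fact~2.3]{BY}.)}
Let $A$ and $B$ be maximal monotone operators satisfying \eqref{e:cq}. If
$F_{A+B}\geq\scal{\cdot}{\cdot}$ on $X\times X^*$, then $A+B$ is maximal
monotone.
\end{fact}

\begin{fact}[Pe{\l}czy\'nski and Singer]\label{f:basic}
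\emph{(See \cite{Pel}.)}
Let $Y$ be a nonreflexive Banach space. Then there are a bounded basic
sequence $(y_n)_{n\in\NN}$ in $Y$ and $e^*\in Y^*$ such that
$\scal{y_n}{e^*}=1$ for every $n$.
\end{fact}

Fact~\ref{f:basic} also follows from \cite[Theorem~1.5.6]{AK}, since for
$\|e^*\|=1$ the weakly closed set $\menge{y\in 2B_Y}{\scal{y}{e^*}=1}$ is not
weakly compact.

The next two lemmas are essentially known. For the first, see
\cite[Lemma~2.12]{BY} and \cite[Theorem~44.2]{Si2}; for the second, compare
the locally-NI operators of \cite{Voi16}.

\begin{lemma}\label{l:fpv}
Let $A$ be of type (FPV), let $q\in X$, $x_0\in\dom A$ and $\ve>0$.
\begin{enumerate}
\item If $q\in\overline{\dom A}$, there is $(a,a^*)\in\gra A$ with
$\|a-q\|<\ve$ and $\scal{q-a}{a^*}\geq0$.
\item If $q\notin\overline{\dom A}$, then
$\sup\menge{\scal{q-a}{a^*}}{a\in[x_0,q]+\ve U_X,\ a^*\in Aa}=+\infty$.
\item $\overline{\dom A}$ is convex.
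\end{enumerate}
\end{lemma}

\begin{proof}
(i): If $0\in Aq$, take $(a,a^*)=(q,0)$. Otherwise apply the definition of
type (FPV) to $(q,0)$ and $U=q+\ve U_X$.

(ii): We may assume that $3\ve\leq\dist(q,\dom A)$. Set
$U=[x_0,q]+\ve U_X$, and choose $u^*$ of norm one with
$\scal{q-x_0}{u^*}=\|q-x_0\|$. If $a\in\dom A$ is within $\ve$ of
$y\in[x_0,q]$, then $\scal{q-a}{u^*}\geq\|q-y\|-\ve\geq\ve$. For $n\in\NN$ we
have $(q,nu^*)\notin\gra A$. Hence some $(a,a^*)\in\gra A$ with $a\in U$
satisfies $\scal{q-a}{a^*}>n\scal{q-a}{u^*}\geq n\ve$.

(iii): Let $q=(1-t)x_0+tx_1$, where $(x_i,x_i^*)\in\gra A$ and $t\in[0,1]$.
On $\gra A$ we have
$\scal{q-a}{a^*}\leq(1-t)\scal{x_0-a}{x_0^*}+t\scal{x_1-a}{x_1^*}$. The right
side is bounded when $a$ is bounded, so $q\in\overline{\dom A}$ by (ii).
\end{proof}

\begin{lemma}\label{l:crit}
Let $A$ be maximal monotone. Suppose that
\begin{equation}\label{e:crit}
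\inf\menge{\scal{z-a}{z^*-a^*}}{a\in U,\ a^*\in Aa}\leq0
\end{equation}
for every open convex $U$ that meets $\dom A$ and every
$(z,z^*)\in U\times X^*$. Then $A$ is of type (FPV).
\end{lemma}

\begin{proof}
Let $(z,z^*)\in U\times X^*$ be monotonically related to
$\gra A\cap(U\times X^*)$, and let $(x,x^*)\in\gra A$. Choose
$t\in\left]0,1\right[$ such that $(z_t,z_t^*)=(1-t)(z,z^*)+t(x,x^*)$ lies in
$U\times X^*$. For $a\in U$ and $a^*\in Aa$,
\begin{align*}
\scal{z_t-a}{z_t^*-a^*}
&=(1-t)\scal{z-a}{z^*-a^*}+t\scal{x-a}{x^*-a^*}\\
&\qquad-t(1-t)\scal{z-x}{z^*-x^*}.
\end{align*}
The first two terms on the right are nonnegative, so \eqref{e:crit} at
$(z_t,z_t^*)$ gives $\scal{z-x}{z^*-x^*}\geq0$. By maximality, $z^*\in Az$.
\end{proof}

We now describe the linear model behind our examples. Let
$W=c_0(\NN\times\NN)$, so that $W^*=\ell_1(\NN\times\NN)$. Define bounded
linear maps $R\colon W^*\to W$ and $E\colon W^*\to\ell_1$ by
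\begin{equation}
(R\alpha)_{j,n}=-\alpha_{j,n}-2\sum_{k>n}\alpha_{j,k},
\qquad (E\alpha)_j=\sum_{n}\alpha_{j,n}.
\end{equation}
The map $E$ is onto. Write $(\cdot\mid\cdot)$ and $\|\cdot\|_2$ for the inner
product and norm of $\ell_2$. Rearranging absolutely convergent sums gives
\begin{equation}\label{e:RE}
(\forall\alpha,\beta\in W^*)\quad
\scal{R\alpha}{\beta}+\scal{R\beta}{\alpha}=-2(E\alpha\mid E\beta).
\end{equation}
These block maps, and the idea of constraining $E\alpha$ to a Lipschitz curve
in Hilbert space that leaves the range of $E$, are due to Yang \cite{Yang};
see also \cite{Bot}. Triangular operators of this kind go back to Gossez
\cite{Gossez} and to Bueno and Svaiter \cite{BS}.

Let $\Sigma\subseteq W^*$ and $\Lambda\subseteq\ell_1$ be the sets of
finitely supported elements with rational entries.

\begin{lemma}\label{l:model}
The following hold.
\begin{enumerate}
\item If $w\in W$ annihilates $\ker E$, then $w=0$. The map $R$ is injective.
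\item For every $w\in W$ there is $v\in\ell_1$ with the following property.
For each $u\in\Lambda$, some sequence $(\beta_k)$ in $\Sigma$ satisfies
\begin{equation}\label{e:model}
E\beta_k=u,\qquad R\beta_k\to w,\qquad
\liminf_k\scal{w-R\beta_k}{\beta_k}\geq\|u-v\|_2^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The difference of two unit vectors in the same row lies in $\ker E$. So
$w$ is constant along each row, and hence zero. If $R\beta=0$, subtracting
consecutive entries gives $\beta_{j,n}+\beta_{j,n+1}=0$, and summability
forces $\beta=0$.

(ii): The set $\Sigma\cap E^{-1}(u)$ is norm dense in $E^{-1}(u)$:
approximate by an element of $\Sigma$ and then correct the first column. It
therefore suffices to find $(\beta_k)$ in $W^*$. By \eqref{e:RE} and (i), for
$(\beta,t)\in W^*\times\RR$,
\begin{equation}\label{e:ann}
\big[(\forall\nu\in\ker E)\ \ \scal{R\nu}{\beta}+t\scal{w}{\nu}=0\big]
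\quad\Longrightarrow\quad tw=R\beta.
\end{equation}
Taking $t=0$, we see from the Hahn--Banach theorem that $R(\ker E)$ is dense
in $W$. Hence so is its translate $R(E^{-1}(u))$.

Suppose first that $w=R\beta$ for some $\beta$, and set $v=E\beta$. Take any
sequence with $E\beta_k=u$ and $R\beta_k\to w$. By \eqref{e:RE},
\[
\scal{w-R\beta_k}{\beta_k}
=\scal{w-R\beta_k}{\beta}-\scal{R(\beta-\beta_k)}{\beta-\beta_k}
\to\|u-v\|_2^2.
\]

Suppose next that $w$ is not in the range of $R$, and set $v=0$. By
\eqref{e:ann}, the subspace $\menge{(R\nu,\scal{w}{\nu})}{\nu\in\ker E}$ is
dense in $W\times\RR$. Fix $\alpha\in E^{-1}(u)$ and choose $\nu_k\in\ker E$
with $R\nu_k\to w-R\alpha$ and $\scal{w}{\nu_k}\to+\infty$. Then
$\beta_k=\alpha+\nu_k$ satisfies \eqref{e:model}, because
$\scal{w-R\beta_k}{\beta_k}=\scal{w}{\beta_k}+\|u\|_2^2\to+\infty$.
\end{proof}

A nonreflexive space need not have $W$ as a subspace or a quotient. It does,
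however, contain a closed convex set that maps affinely onto the open unit
ball of $W$, in the manner of the classical quotient map from $\ell_1$. This
is enough, because \eqref{e:model} is a local statement.

\begin{proposition}\label{p:transfer}
Let $Y$ be a nonreflexive Banach space. There are a bounded closed convex set
$K\subseteq Y$ and nonempty sets $G_u\subseteq K\times Y^*$, for
$u\in\Lambda$, with the following properties.
\begin{enumerate}
\item If $(a,a^*)\in G_u$ and $(b,b^*)\in G_{u'}$, then
$\scal{a-b}{a^*-b^*}\geq-\|u-u'\|_2^2$.
\item For every $y\in K$ there is $v\in\ell_1$ such that each $G_u$ contains
a sequence $(a_k,a_k^*)$ with $a_k\to y$ and
$\liminf_k\scal{y-a_k}{a_k^*}\geq\|u-v\|_2^2$.
\item For all $x\in K$ and $z\in Y\smallsetminus K$ there is $p\in[x,z]$ such
that, for all $u\in\Lambda$ and $\ve>0$, some $a\in p+\ve U_Y$ satisfies
\[
\sup\menge{\scal{z-a}{a^*}}{a^*\in Y^*,\ (a,a^*)\in G_u}=+\infty.
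\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $(y_n)$ and $e^*$ from Fact~\ref{f:basic}, and let $Y_0$ be the closed
span of $(y_n)$. Since $\inf_n\|y_n\|>0$, the coefficient functionals have
uniformly bounded extensions $y_n^*\in Y^*$. Write $y(n)=\scal{y}{y_n^*}$ and
set
\[
K=\menge{y\in Y_0}{\scal{y}{e^*}=1\text{ and }y(n)\geq0\text{ for all }n}.
\]
Applying $e^*$ to the expansion $y=\sum_ny(n)y_n$ gives $\sum_ny(n)=1$ for
$y\in K$. Thus $K$ is bounded, closed and convex. Let $K_0$ consist of the
points of $K$ with finitely many nonzero coefficients.

Let $(\alpha_n)_{n\in\NN}$ list every element of the countable set
$\menge{\alpha\in\Sigma}{\|R\alpha\|<1}$ infinitely often. For $y\in K$ and
$a\in K_0$, set
\[
Qy=\sum_ny(n)R\alpha_n\in W,\qquad \alpha(a)=\sum_na(n)\alpha_n\in W^*.
\]
Then $\|Qy\|<1$ and $Qa=R\alpha(a)$. Define $G_u$ as the set of all
$(a,a^*)\in K_0\times Y^*$ such that $E\alpha(a)=u$ and
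\begin{equation}\label{e:Gu}
(\forall y\in K)\quad\scal{y-a}{a^*}\leq\scal{Qy-Qa}{\alpha(a)}.
\end{equation}

\emph{Claim 1. For $a\in K_0$ and $y\in K$, the supremum of $\scal{y-a}{a^*}$
over all $a^*$ satisfying \eqref{e:Gu} equals $\scal{Qy-Qa}{\alpha(a)}$.}

Set $\varphi_n=\scal{R\alpha_n}{\alpha(a)}$ and $\mu=\|\alpha(a)\|$, so that
$|\varphi_n|\leq\mu$. The functional
\[
a_m^*=\sum_{n\leq m}(\varphi_n+\mu)y_n^*-\mu e^*
\]
takes the value $\varphi_n$ at $y_n$ if $n\leq m$, and the value
$-\mu\leq\varphi_n$ if $n>m$. Hence $a_m^*$ is at most
$\scal{Q\,\cdot\,}{\alpha(a)}$ on $K$ and converges to it pointwise on $K$.
For large $m$ the two functions agree at $a$. This proves Claim~1.

\emph{Claim 2. Let $y\in K$, let $(\beta_k)$ be a sequence in $\Sigma$ with
$R\beta_k\to Qy$, and let $\ve>0$. For every large $k$ there is $a\in K_0$
with $\alpha(a)=\beta_k$ and $\|a-y\|<\ve$. Given an index $m$ with $y(m)=0$,
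we may also require $a(m)=0$.}

Set $w=Qy$, and fix a rational $\eta\in\left]0,1\right[$ with
$\eta(1+\diam K)<\ve$. By approximating $(y(n))_n$ in $\ell_1$, we find
$b\in K_0$ with rational coefficients, vanishing wherever those of $y$
vanish, such that $\|b-y\|<\eta$ and $\|Qb-w\|<\eta(1-\|w\|)$. Then
$\beta_k'=\eta^{-1}\big(\beta_k-(1-\eta)\alpha(b)\big)$ belongs to $\Sigma$,
and
\[
R\beta_k'\to w+\eta^{-1}(1-\eta)(w-Qb).
\]
This limit has norm less than $1$. So for large $k$ we have
$\beta_k'=\alpha_n$ for some $n$, which we may take different from $m$. The
point $a=(1-\eta)b+\eta y_n$ proves Claim~2.

(i): Adding two instances of \eqref{e:Gu} and using \eqref{e:RE}, we obtain
\[
\scal{a-b}{a^*-b^*}\geq\scal{R\alpha(a)-R\alpha(b)}{\alpha(a)-\alpha(b)}
=-\|u-u'\|_2^2.
\]

(ii): Apply Lemma~\ref{l:model}(ii) to $w=Qy$ to get $v$ and, for given $u$,
a sequence $(\beta_k)$. After passing to a subsequence, Claim~2 gives
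$a_k\in K_0$ with $a_k\to y$ and $\alpha(a_k)=\beta_k$. Claim~1 gives $a_k^*$
with $(a_k,a_k^*)\in G_u$ and
$\scal{y-a_k}{a_k^*}\geq\scal{w-R\beta_k}{\beta_k}-1/k$. This proves (ii),
and shows that $G_u\neq\varnothing$.

(iii): Let $p$ be the point of $[x,z]\cap K$ closest to $z$. Condition
\eqref{e:Gu} is preserved when an element of $N_K(a)$ is added to $a^*$. It
is therefore enough to find $(a,a^*)\in G_u$ and $n^*\in N_K(a)$ with
$\|a-p\|<\ve$ and $\scal{z-a}{n^*}>0$.

If $z\notin Y_0$ or $\scal{z}{e^*}\neq1$, some $n^*\in Y^*$ is constant on
$K$ and takes a larger value at $z$, and (ii) supplies $(a,a^*)$. Otherwise,
every $q\in\left]p,z\right]$ has a negative coefficient $q(m)$, where $m$
depends on $q$. Then $z(m)<0$ and $0\leq p(m)\leq\|y_m^*\|\,\|p-q\|$. If $q$
is close enough to $p$, the point
\[
y=\frac{p-p(m)y_m}{1-p(m)}
\]
lies in $K$ and satisfies $\|y-p\|<\ve/2$ and $y(m)=0$. By
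Lemma~\ref{l:model}(ii) and the two claims, there is $(a,a^*)\in G_u$ with
$\|a-y\|<\ve/2$ and $a(m)=0$. Now take $n^*=-y_m^*$.
\end{proof}

\begin{lemma}\label{l:curve}
In the setting of Proposition~\ref{p:transfer}, let
$\gamma\colon\RR\to\ell_2$ be $1$-Lipschitz, and let
$\varnothing\neq T\subseteq\RR$ satisfy $\gamma(T)\subseteq\Lambda$. Then
\[
G(\gamma,T)=\menge{\big((s,a),(s,a^*)\big)}{s\in T,\ (a,a^*)\in G_{\gamma(s)}}
\]
is the graph of a monotone operator on $\RR\times Y$. If
$\big((\sigma,y),(\sigma^*,y^*)\big)$ is monotonically related to
$G(\gamma,T)$, then $y\in K$ and there is $v\in\ell_1$ such that
\begin{equation}\label{e:curve}
(\forall s\in\overline T)\quad(\sigma-s)(\sigma^*-s)\geq\|\gamma(s)-v\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity follows from Proposition~\ref{p:transfer}(i). The hypothesis on
$\big((\sigma,y),(\sigma^*,y^*)\big)$ says that the quantity
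\begin{equation}\label{e:pair}
(\sigma-s)(\sigma^*-s)+\scal{y-a}{y^*}-\scal{y-a}{a^*}
\end{equation}
is nonnegative for $s\in T$ and $(a,a^*)\in G_{\gamma(s)}$. By
Proposition~\ref{p:transfer}(iii), this forces $y\in K$. Part (ii) then gives
\eqref{e:curve} on $T$, and continuity extends it to $\overline T$.
\end{proof}

We shall apply this lemma to curves built from
\begin{equation}\label{e:rho}
\rho\colon\RR\to\ell_2\colon
s\mapsto\big(\max\{1/n-s^2/4,\,0\}\big)_{n\in\NN}.
\end{equation}
For almost every $s$, at most $4/s^2$ coordinates of $\rho$ have a nonzero
derivative, and that derivative is $-s/2$. So every finite truncation of
$\rho$ is $1$-Lipschitz, and hence so is $\rho$. Moreover,
$\rho(s)\in\Lambda$ for $s\in\QQ\smallsetminus\{0\}$, whereas
$\rho(0)\notin\ell_1$. We denote the first unit vector of $\ell_2$ by $e_1$.
The straight piece of curve in the next proof is used as in
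\cite[Section~3]{Yang}.

\begin{lemma}\label{l:balls}
Suppose that $X$ is nonreflexive, let $x_0\neq x_1$ be points of $X$, and let
$r>0$. There is a maximal monotone operator $A$ on $X$ such that
\[
\{x_0,x_1\}\subseteq\dom A\subseteq(x_0+rU_X)\cup(x_1+rU_X).
\]
\end{lemma}

\begin{proof}
Set $d=x_1-x_0$, and let $Y$ be a closed subspace of codimension one with
$d\notin Y$. Then $Y$ is nonreflexive; take $K$ and $(G_u)$ from
Proposition~\ref{p:transfer}. Fix a rational $\ve>0$ with
$\ve(\|d\|+\diam K)<r$. Set $J=[-\ve,1+\ve]$,
$T=\QQ\cap(J\smallsetminus[0,1])$ and
\[
\gamma(s)=\begin{cases}
\rho(s),&\text{if $s\leq0$;}\\
\rho(0)+se_1,&\text{if $0\leq s\leq1$;}\\
\rho(s-1)+e_1,&\text{if $s\geq1$.}
\end{cases}
\]
Lemma~\ref{l:curve} applies. Add $N_{J\times Y}$ to the operator with graph
$G(\gamma,T)$, and let $A_0$ be a maximal monotone extension of the sum.

Let $\big((\sigma,y),(\sigma^*,y^*)\big)\in\gra A_0$. Both endpoints of $J$
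lie in $T$, so the normal vectors there force $\sigma\in J$.
Lemma~\ref{l:curve} gives $y\in K$ and a vector $v\in\ell_1$. Suppose that
$\sigma\in[0,1]$. Multiplying \eqref{e:curve} at $s=0$ by $1-\sigma$, and at
$s=1$ by $\sigma$, and adding, we get
\begin{align*}
\sigma(1-\sigma)&\geq(1-\sigma)\|\gamma(0)-v\|_2^2+\sigma\|\gamma(1)-v\|_2^2\\
&=\|\gamma(\sigma)-v\|_2^2+\sigma(1-\sigma).
\end{align*}
Thus $v=\gamma(\sigma)\notin\ell_1$, a contradiction. Therefore
$\dom A_0\subseteq(J\smallsetminus[0,1])\times K$.

Pick $(-\ve,k_0)$ and $(1+\ve,k_1)$ in $\dom A_0$. Set
$\theta(s)=(s+\ve)/(1+2\ve)$ and
\[
\Phi(s,y)=x_0+\theta(s)d+\ve\big(y-(1-\theta(s))k_0-\theta(s)k_1\big).
\]
This is an affine isomorphism from $\RR\times Y$ onto $X$. It sends the two
chosen points to $x_0$ and $x_1$, and it sends every point of $\dom A_0$ to
within $\ve(\|d\|+\diam K)$ of $x_0$ or $x_1$. Let $\Phi_0$ be its linear
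part. The operator with graph $\menge{(\Phi\xi,x^*)}{\Phi_0^*x^*\in A_0\xi}$
is maximal monotone and has domain $\Phi(\dom A_0)$.
\end{proof}

\section{Main Results}\label{s:main}

We begin with a sum theorem for a single pair of operators. Its proof builds
on that of Borwein and Yao \cite{BY}. In particular, Step~1 is essentially
their Proposition~3.1, and they also approach boundary points from the
inside, as we do in Step~4. The new element is condition \eqref{e:cross}.

\begin{proposition}\label{p:pair}
Let $A$ be of type (FPV), let $B$ be maximal monotone, and suppose that
\eqref{e:cq} holds. Set $C=\overline{\dom B}$ and suppose that
\begin{equation}\label{e:cross}
\dom B\cap\overline{\dom A\smallsetminus C}\subseteq\overline{\dom A\cap\bd C}.
\end{equation}
Then $A+B$ is maximal monotone.
\end{proposition}

\begin{proof}
After translating the graphs, we may assume that $0\in\inte C$ and
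$(0,0)\in\gra A\cap\gra B$. Set $F=F_{A+B}$. By Fact~\ref{f:voisei}, it
suffices to derive a contradiction from the existence of $(z,z^*)$ with
\begin{equation}\label{e:bad}
F(z,z^*)<\scal{z}{z^*}.
\end{equation}

\emph{Step 1: $z\notin C$.}
Let $(q,q^*)\in\inte C\times X^*$. By Fact~\ref{f:rock} and compactness, $B$
is nonempty-valued and bounded on $[0,q]+\ve U_X$ for some $\ve>0$. So
Lemma~\ref{l:fpv} gives $F(q,q^*)\geq\scal{q}{q^*}$ if
$q\in\overline{\dom A}$, and $F(q,q^*)=+\infty$ otherwise. Since $F$ is
convex and $F(0,0)=0$, we have $F(tz,tz^*)\leq tF(z,z^*)<+\infty$ for
$t\in[0,1]$. If $z\in C$, it follows that $t\scal{z}{z^*}\leq F(z,z^*)$ for
all $t\in\left]0,1\right[$, contrary to \eqref{e:bad}.

Hence $z\notin C$, and $p=\tau z\in\bd C$ for some
$\tau\in\left]0,1\right[$. The finiteness of $F(tz,tz^*)$ also gives
\begin{equation}\label{e:segment}
(\forall t\in\left[0,\tau\right[\,)\quad tz\in\inte C\cap\overline{\dom A}.
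\end{equation}

\emph{Step 2: an estimate near $p$.}
Choose $\delta>0$ and $M_0>0$ such that $\delta B_X\subseteq\dom B$ and $B$
is bounded by $M_0$ on $\delta B_X$. For $(a,b^*)\in\gra B$, monotonicity
gives $\scal{a}{b^*}\geq\delta\|b^*\|-M_0(\|a\|+\delta)$. Because
$\tau(z-a)=(1-\tau)a+(p-a)$, we obtain
\[
\tau\scal{z-a}{b^*}\geq\big((1-\tau)\delta-\|p-a\|\big)\|b^*\|-M_0(\|a\|+\delta).
\]
Let $O$ be the open ball with centre $p$ and radius $(1-\tau)\delta/2$. By
\eqref{e:bad}, $\scal{z-a}{a^*+b^*}\leq\scal{z-a}{z^*}$ whenever $a^*\in Aa$
and $b^*\in Ba$. Hence there are $m>0$ and $M>0$ such that
\begin{equation}\label{e:key}
(\forall a\in O)(\forall a^*\in Aa)(\forall b^*\in Ba)\quad
\scal{z-a}{a^*}+m\|b^*\|\leq M.
\end{equation}
This has the following consequence.
\begin{equation}\label{e:limit}
\begin{gathered}
\text{If $(a_n,a_n^*)\in\gra A$, $a_n\in\inte C$, $a_n\to y\in O$}\\
\text{and $\textstyle\inf_n\scal{z-a_n}{a_n^*}>-\infty$, then $y\in\dom B$.}
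\end{gathered}
\end{equation}
Indeed, any sequence $b_n^*\in Ba_n$ is bounded by \eqref{e:key}. If $b^*$ is
a weak* cluster point of it, then $(y,b^*)$ is monotonically related to
$\gra B$, so $b^*\in By$.

\emph{Step 3: $p\in\dom B$.}
Since $\scal{a}{a^*}\geq0$ on $\gra A$,
\begin{equation}\label{e:radial}
(\forall t\in[0,1])\big(\forall(a,a^*)\in\gra A\big)\quad
\scal{tz-a}{a^*}\leq t\scal{z-a}{a^*}.
\end{equation}
Let $0<t_n<\tau$ with $t_n\to\tau$. By \eqref{e:segment} and
Lemma~\ref{l:fpv}(i), there are $(a_n,a_n^*)\in\gra A$ with $a_n\in\inte C$,
$a_n\to p$ and $\scal{t_nz-a_n}{a_n^*}\geq0$. Now apply \eqref{e:radial} and
\eqref{e:limit}.

\emph{Step 4: $O\cap\dom A\cap\bd C=\varnothing$.}
Suppose that $(y,y^*)\in\gra A$ and $y\in O\cap\bd C$. Set $t=\tau/2$, and
let $s\in\left]0,1\right[$. By \eqref{e:segment} and Lemma~\ref{l:fpv}(iii),
the point $q_s=(1-s)y+stz$ lies in $\inte C\cap\overline{\dom A}$.
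Lemma~\ref{l:fpv}(i) gives $(a_s,a_s^*)\in\gra A$ with $a_s\in\inte C$,
$\|a_s-q_s\|<s$ and $\scal{q_s-a_s}{a_s^*}\geq0$. Pair the identity
\[
st(z-a_s)=(q_s-a_s)+(1-s)(a_s-y)+s(1-t)a_s
\]
with $a_s^*$. Monotonicity of $A$ yields
\[
st\scal{z-a_s}{a_s^*}\geq(1-s)\scal{a_s-y}{y^*}\geq-s(1+\|tz-y\|)\|y^*\|.
\]
So $\scal{z-a_s}{a_s^*}$ is bounded below, and $a_s\to y$ as $s\downarrow0$.
By \eqref{e:limit}, $y\in\dom B$. But $N_C(y)\neq\{0\}$ because $y\in\bd C$
and $\inte C\neq\varnothing$, and $By=By+N_C(y)$ by maximality. Thus $By$ is
unbounded, contrary to \eqref{e:key}.

\emph{Step 5: $p\in\overline{\dom A\smallsetminus C}$.}
If not, Step~4 gives an open ball $O'\subseteq O$ centred at $p$ with
$O'\cap\dom A\subseteq\inte C$. Choose $t\in\left]\tau,1\right[$ with
$q=tz\in O'$. Then $q\notin C$, and so $q\notin\overline{\dom A}$. By
\eqref{e:segment}, there is $x_0\in O'\cap\dom A$. By \eqref{e:key} and
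\eqref{e:radial}, $\scal{q-a}{a^*}\leq M$ for all $a\in O'$ and $a^*\in Aa$.
This contradicts Lemma~\ref{l:fpv}(ii).

Steps 3 and 5 and condition \eqref{e:cross} give
$p\in\overline{\dom A\cap\bd C}$, which contradicts Step~4.
\end{proof}

In the next theorem, the equivalence of (i) and (ii) is the result of Yao and
of Verona and Verona described in the introduction. That (ii) implies type
(FPV) is due to Simons and to Verona and Verona; see
\cite[Theorem~44.1]{Si2}. Our contribution is the intrinsic condition (iii).

\begin{theorem}\label{t:first}
Let $A\colon X\To X^*$ be maximal monotone. The following are equivalent.
\begin{enumerate}
\item $A+B$ is maximal monotone for every maximal monotone $B$ satisfying
\eqref{e:cq}.
\item $A+N_C$ is maximal monotone for every closed convex $C$ with
$\dom A\cap\inte C\neq\varnothing$.
\item $A$ is of type (FPV) and $\dom A$ has the intermediate value property.
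\end{enumerate}
\end{theorem}

\begin{proof}
``(i)$\Rightarrow$(ii)'': Use Fact~\ref{f:sub}.

``(ii)$\Rightarrow$(iii)'': Let $U$ be open and convex, let
$x\in U\cap\dom A$, and let $z\in U$. Choose $\ve>0$ such that the closed
convex set $D=[x,z]+\ve B_X$ lies in $U$. If $(z,z^*)$ is monotonically
related to $\gra A\cap(U\times X^*)$, then it is monotonically related to
$\gra(A+N_D)$. Hence $z^*\in Az+N_D(z)=Az$, and $A$ is of type (FPV).

Now let $z\in U\cap\dom A$, let $g$ be continuous and convex, and let
$g(x)<r<g(z)$. Suppose that $r\notin g(U\cap\dom A)$. Set
$C=\menge{y\in D}{g(y)\leq r}$, so that $x\in\inte C$ and $z\notin C$. If
$a\in\dom A\cap C$, then $g(a)<r$. So $C$ and $D$ coincide near $a$, and
$N_C(a)=N_D(a)$. Since $z\in D$, every pair $(z,z^*)\in\gra A$ is
monotonically related to $\gra(A+N_C)$. This contradicts (ii).

``(iii)$\Rightarrow$(i)'': Set $C=\overline{\dom B}$. We may assume that
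$0\in\dom A\cap\inte C$. The Minkowski functional $g$ of $C$ is continuous
and convex, and $\bd C=g^{-1}(1)$. Let
$p\in C\cap\overline{\dom A\smallsetminus C}$, and let $U$ be an open ball
centred at $p$. Then $g>1$ somewhere on $U\cap\dom A$. Also $g<1$ somewhere
on this set, because $tp\in\inte C\cap\overline{\dom A}$ for
$t\in\left[0,1\right[$ by Lemma~\ref{l:fpv}(iii). By the intermediate value
property, $U$ meets $\dom A\cap\bd C$. Thus \eqref{e:cross} holds and
Proposition~\ref{p:pair} applies.
\end{proof}

The next two theorems show that the two conditions in
Theorem~\ref{t:first}(iii) are independent.

\begin{theorem}\label{t:fpv}
Suppose that $X$ is nonreflexive, and let $C$ be a closed half-space of $X$.
There is an operator $A\colon X\To X^*$ of type (FPV) whose domain meets both
$\inte C$ and $X\smallsetminus C$ but misses $\bd C$. Consequently, $A$ and
$N_C$ satisfy \eqref{e:cq}, and $A+N_C$ is not maximal monotone.
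\end{theorem}

\begin{proof}
The statement is invariant under affine isomorphisms. So we may assume that
$X=\RR\times Y$ and $C=\left]-\infty,0\right]\times Y$, where $Y$ is
nonreflexive. Let $\rho$ be as in \eqref{e:rho}, let
$T=\QQ\smallsetminus\{0\}$, and let $A$ be a maximal monotone operator whose
graph contains $G(\rho,T)$. Its domain meets both open half-spaces, and
$\dom A\subseteq\RR\times K$ by Lemma~\ref{l:curve}. If $(0,y)\in\dom A$,
then \eqref{e:curve} with $\sigma=s=0$ gives $\rho(0)=v\in\ell_1$, which is
false. Thus $\dom A$ misses $\bd C$. It follows that $\gra(A+N_C)$ is a
proper subset of $\gra A$, so $A+N_C$ is not maximal monotone.

To see that $A$ is of type (FPV), we verify \eqref{e:crit}. Let $U$ be open
and convex, let $(s_0,x)\in U\cap\dom A$, and let
$\big((\sigma,y),(\sigma^*,y^*)\big)\in U\times X^*$. Let $\kappa$ be the
infimum of \eqref{e:pair} over all $s\in T$ and $(a,a^*)\in G_{\rho(s)}$ with
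$(s,a)\in U$. It suffices to show that $\kappa\leq0$.

Suppose that $y\in K$. For each $s\in T$ with $(s,y)\in U$,
Proposition~\ref{p:transfer}(ii) gives $\kappa\leq(\sigma-s)(\sigma^*-s)$.
Letting $s\to\sigma$, we get $\kappa\leq0$.

Suppose that $y\notin K$. Since $x\in K$, Proposition~\ref{p:transfer}(iii)
provides a point $p\in[x,y]$. Because $U$ is open and convex and $T$ is
dense, $(s,p)\in U$ for some $s\in T$. The same statement, with $u=\rho(s)$
and small $\ve$, now gives $\kappa=-\infty$. Lemma~\ref{l:crit} completes the
argument.
\end{proof}

\begin{theorem}\label{t:convex}
On $\ell_2\times c_0$ there is a maximal monotone operator that has convex
domain and is not of type (FPV).
\end{theorem}

\begin{proof}
We work on the isomorphic space $H\times W$, where $H$ is the Hilbert space
$\RR\times\ell_2$. Set
\[
P=\Big\{x\in\ell_2\;\Big|\;\sum_kkx_k^2\leq1\Big\},\qquad D=\RR\times P,
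\qquad h=\Big(\frac1{k\log(k+1)}\Big)_{k\in\NN}.
\]
The sets $P$ and $D$ are closed and convex, $\sum_kkh_k^2<+\infty$, and
$h\notin\ell_1$. Define $\Gamma\colon H\to\ell_2$ by $\Gamma(s,x)=x+sh$, and
set $V=\menge{\xi\in D}{\Gamma\xi\in\ell_1}$. We need two observations.

(a) \emph{$V$ is dense in $D$.} It suffices to approximate points $(s,x)$
with $\sum_kkx_k^2<1$. Replace $x_k$ by $-sh_k$ for all $k>m$. For large $m$
the resulting points lie in $V$, and they converge to $(s,x)$.

(b) \emph{Every nonzero $f\in\ell_2$ attains its maximum over $P$ at exactly
one point, and that point lies in $\ell_1$.} By the Cauchy--Schwarz
inequality and its equality case, the unique maximizer is a positive multiple
of the summable sequence $(f_k/k)_k$.

Define $A$ by
\[
\gra A=\menge{\big((\xi,R\alpha),(\Gamma^*\Gamma\xi+\xi^*,\alpha)\big)}
{\xi\in V,\ \xi^*\in N_D(\xi),\ E\alpha=\Gamma\xi}.
\]
Its domain is convex, and every $\xi\in V$ occurs because $E$ is onto. By
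\eqref{e:RE}, the monotonicity pairing of two points of $\gra A$ is
\begin{equation}\label{e:cancel}
\|\Gamma\xi_1-\Gamma\xi_2\|_2^2+(\xi_1-\xi_2\mid\xi_1^*-\xi_2^*)
-\|E\alpha_1-E\alpha_2\|_2^2=(\xi_1-\xi_2\mid\xi_1^*-\xi_2^*).
\end{equation}
So $A$ is monotone.

Let $\big((\zeta,w),(\zeta^*,\beta)\big)$ be monotonically related to
$\gra A$. By \eqref{e:RE}, replacing $\alpha$ by $\alpha+t\nu$, where
$\nu\in\ker E$, changes the pairing by $-t\scal{w-R\beta}{\nu}$. As $t\in\RR$
is arbitrary, Lemma~\ref{l:model}(i) gives $w=R\beta$. The monotonicity
relation now reads
\begin{equation}\label{e:rel}
(\forall\xi\in V)\big(\forall\xi^*\in N_D(\xi)\big)\quad
(\zeta-\xi\mid\zeta^*-\Gamma^*\Gamma\xi-\xi^*)\geq\|E\beta-\Gamma\xi\|_2^2.
\end{equation}
Write $\zeta=(\sigma,z)$. If $z\notin P$, separation and (b) give
$x\in P\cap\ell_1$ and $f\in N_P(x)$ with $(z-x\mid f)>0$. Then $\xi=(0,x)$
and $\xi^*=(0,tf)$ violate \eqref{e:rel} for large $t$. Hence $\zeta\in D$.
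By (a), inequality \eqref{e:rel} with $\xi^*=0$ holds for all $\xi\in D$.
Taking $\xi=\zeta$ gives $E\beta=\Gamma\zeta$, so $\zeta\in V$. The
inequality then reduces to
$(\zeta-\xi\mid\zeta^*-\Gamma^*\Gamma\zeta)\geq0$ for all $\xi\in D$, that
is, to $\zeta^*-\Gamma^*\Gamma\zeta\in N_D(\zeta)$. Therefore $A$ is maximal
monotone.

Finally, let $U=\left]0,+\infty\right[\times\ell_2\times W$. This set meets
$\dom A$ by (a). If $\xi=(s,x)\in V$ and $s>0$, then
$x=\Gamma\xi-sh\notin\ell_1$, and so $N_D(\xi)=\{0\}$ by (b). Choose $t$ so
large that $\zeta=(1,te_1-h)\notin D$, and choose $\beta$ with
$E\beta=te_1=\Gamma\zeta$. The pair
$\big((\zeta,R\beta),(\Gamma^*\Gamma\zeta,\beta)\big)$ lies over $U$ and is
not in $\gra A$. By the calculation in \eqref{e:cancel}, it is monotonically
related to the part of $\gra A$ over $U$. Thus $A$ is not of type (FPV).
\end{proof}

It remains to treat the second summand. In a reflexive space there is no
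restriction on it, by Rockafellar's theorem.

\begin{theorem}\label{t:second}
Suppose that $X$ is nonreflexive, and let $B\colon X\To X^*$ be maximal
monotone with $\inte\dom B\neq\varnothing$. The following are equivalent.
\begin{enumerate}
\item $A+B$ is maximal monotone for every maximal monotone $A$ satisfying
\eqref{e:cq}.
\item There are a continuous skew linear map $S\colon X\to X^*$ and
$x_0^*\in X^*$ such that $Bx=\{Sx+x_0^*\}$ for every $x\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
``(ii)$\Rightarrow$(i)'': The bijection $(x,x^*)\mapsto(x,x^*+Sx+x_0^*)$
preserves $\scal{x-y}{x^*-y^*}$ and maps $\gra A$ onto $\gra(A+B)$.

``(i)$\Rightarrow$(ii)'': We first show that $\dom B=X$. If not,
Fact~\ref{f:rock} gives $x_0\in\inte\dom B$ and
$x_1\notin\overline{\dom B}$. Choose $u^*$ with $\scal{x_1-x_0}{u^*}=2$. Take
$r>0$ so small that $x_1+rU_X$ misses $\dom B$, while on $x_0+rU_X$ the
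operator $B$ is bounded and $\scal{x_1-\cdot\,}{u^*}\geq1$. Let $A$ be as in
Lemma~\ref{l:balls}, and let $a_1^*\in Ax_1$. Then \eqref{e:cq} holds and
$\dom(A+B)\subseteq x_0+rU_X$. So there is $M>0$ such that, whenever
$a^*\in Aa$ and $b^*\in Ba$,
\[
\scal{x_1-a}{a^*+b^*}\leq\scal{x_1-a}{a_1^*+b^*}\leq M\leq\scal{x_1-a}{Mu^*}.
\]
Thus $(x_1,Mu^*)$ is monotonically related to $\gra(A+B)$, although
$x_1\notin\dom B$. This contradicts (i). Hence $\dom B=X$, and $B$ is locally
bounded everywhere.

We next claim that
\begin{equation}\label{e:skew}
\big(\forall(x,x^*),(y,y^*)\in\gra B\big)\quad\scal{x-y}{x^*-y^*}=0.
\end{equation}
Suppose not. Property (i) is unaffected by translating $\gra B$. So we may
assume that both $(x,x^*)$ and $(-x,-x^*)$ lie in $\gra B$, with
$\kappa=\scal{x}{x^*}>0$. For $(a,b^*)\in\gra B$,
\[
\scal{a}{b^*}=2\scal{a-x}{b^*}-\scal{a-2x}{b^*}
\geq2\scal{a-x}{x^*}-\|a-2x\|\,\|b^*\|.
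\]
By local boundedness, the right side tends to $2\kappa$ as $a\to2x$. The same
argument applies at $-2x$. Hence there is $r\in\left]0,2\|x\|\right[$ such
that $\scal{a}{b^*}\geq\kappa$ whenever $b^*\in Ba$ and $a$ is within $r$ of
$2x$ or $-2x$. Apply Lemma~\ref{l:balls} to these two points and this radius,
and let $a_\pm^*\in A(\pm2x)$. Since $\dom A$ is bounded, there is $M>0$ such
that
\[
\big(\forall(a,a^*)\in\gra A\big)\quad
\scal{a}{a^*}\geq\tfrac12\scal{a-2x}{a_+^*}+\tfrac12\scal{a+2x}{a_-^*}\geq-M.
\]
The operator $(\kappa/M)A$ is maximal monotone, and $(0,0)$ is monotonically
related to the graph of $(\kappa/M)A+B$. Since $0\notin\dom A$, this
contradicts (i) and proves \eqref{e:skew}.

Take $x_0^*\in B0$ and set $S=B-x_0^*$. By \eqref{e:skew}, any two points of
$\gra S$ satisfy $\scal{x}{x^*}=\scal{y}{y^*}=0$ and
$\scal{y}{x^*}=-\scal{x}{y^*}$. As $\dom S=X$, it follows that $S$ is
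single-valued, linear and skew. Being locally bounded, $S$ is continuous.
\end{proof}

Although type (FPV) does not yield the full sum theorem, it is equivalent to
a natural part of it.

\begin{corollary}\label{c:open}
A maximal monotone operator $A$ is of type (FPV) if and only if $A+B$ is
maximal monotone for every maximal monotone $B$ whose domain is open and
meets $\dom A$.
\end{corollary}

\begin{proof}
``$\Rightarrow$'': If $\dom B$ is open, then the left side of \eqref{e:cross}
is empty, so Proposition~\ref{p:pair} applies.

``$\Leftarrow$'': Let $U$ be open and convex, let $x\in U\cap\dom A$, and let
$(z,z^*)\in U\times X^*$ be monotonically related to
$\gra A\cap(U\times X^*)$. Choose $\ve>0$ with $O=[x,z]+\ve U_X\subseteq U$,
and let $d$ be the distance function of $[x,z]$. Set $f=d^2/(\ve-d)$ on $O$,
and $f=+\infty$ elsewhere. Then $f$ is convex and lower semicontinuous,
$\dom\partial f=O$, and $\partial f(z)=\{0\}$. So $(z,z^*)$ is monotonically
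related to $\gra(A+\partial f)$. By Fact~\ref{f:sub} and the hypothesis,
$z^*\in Az+\partial f(z)=Az$.
\end{proof}

\begin{remark}
Convex sets have the intermediate value property, and maximal monotone linear
relations are of type (FPV) \cite[Theorem~46.1]{Si2}. So
Theorem~\ref{t:first} contains the sum theorems of \cite{BWY} and
\cite{BYlin}. Theorems~\ref{t:fpv} and~\ref{t:convex} show that neither of
these two features of linear relations is enough on its own for the
conclusion of \cite{BWY}.
\end{remark}

\end{document}
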